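# Regularizing operators by averaging: a short proof of the Styrkas–Tarasov–Varchenko theorem and of their conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Styrkas, Tarasov and Varchenko constructed, for $\mathfrak{sl}_3$, a polynomial operator $N(\lambda)$ that removes the poles of singular vectors in $M_\lambda\otimes U$ and conjugates the dynamical Weyl group to constant operators. They conjectured that such an operator exists for every simple Lie algebra. We give a short elementary proof of their theorem. The Weyl group acts on polynomial families of singular vectors by a binomial formula, and the columns of $N$ are the leading terms of a basis of invariant families. One further paragraph, which uses the Quillen–Suslin theorem, proves the conjecture. We also correct the exponents in the printed formula for $\det N$.

## 1. Introduction

### 1.1. Definitions

Let $\mathfrak g$ be a complex simple Lie algebra with Chevalley generators $e_i,h_i,f_i$, positive roots $\Delta^+$ and Weyl group $W$. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $W$ act on $R=\mathbb C[\mathfrak h^*]$ by $(wp)(w\cdot\lambda)=p(\lambda)$. The sign $\doteq$ means equality up to a nonzero constant factor. Set
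$$
\chi_{\alpha,k}(\lambda)=(\lambda+\rho)(\alpha^\vee)-k,\qquad
\Omega=\{\lambda:\ \chi_{\alpha,k}(\lambda)\neq0\text{ for all }\alpha\in\Delta^+,\ k\in\mathbb Z_{\ge1}\}.
$$
The set $\Omega$ contains $-\rho$. It meets every dot orbit, because the real part of $\lambda+\rho$ can be moved into the closed antidominant chamber.

Fix a finite-dimensional $\mathfrak g$-module $U$. Throughout, $\mu$ denotes a weight of $U$. Let $M_\lambda$ be the Verma module with highest weight vector $\mathbf 1_\lambda$. We identify every $M_\lambda\otimes U$ with
$$E=\mathcal U(\mathfrak n^-)\otimes U .$$
The weight space of weight $\lambda+\mu$ becomes a finite-dimensional subspace $E_\mu$ independent of $\lambda$, and the $e_i$ act polynomially in $\lambda$. The *leading term* $\langle\xi\rangle\in U$ of $\xi\in E$ is its image under the augmentation of $\mathcal U(\mathfrak n^-)$. A vector is *singular* if all $e_i$ kill it.

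**Singular vectors** (see [ES]). Let $z\in R$ be the determinant of the Shapovalov form on the weight spaces of $\mathcal U(\mathfrak n^-)$ up to a height that is large compared with $U$. Up to a constant, $z$ is a product of factors $\chi_{\alpha,k}$ with $k\ge1$ [Sh], so it has no zeros in $\Omega$.

If $z(\lambda)\ne0$, the form identifies $\xi\in E_\mu$ with a linear map $\varphi:\mathcal U(\mathfrak n^-)\to U$ satisfying $\varphi(1)=\langle\xi\rangle$. The vector $\xi$ is singular exactly when $\varphi(f_iy)=-e_i\varphi(y)$ for all $i$ and $y$. Hence each $u\in U[\mu]$ is the leading term of a unique singular vector $\operatorname{Sing}_\lambda(u)\in E_\mu$, and $z(\lambda)\operatorname{Sing}_\lambda(u)$ is polynomial in $\lambda$.

**The dynamical Weyl group** ([TV], [EV], normalized as in [STV]). For dominant integral $\lambda$ and a reduced word $w=s_{i_1}\cdots s_{i_l}$, put
$$
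F_w(\lambda)=f_{i_1}^{n_1}\cdots f_{i_l}^{n_l},\qquad n_k=(s_{i_{k+1}}\cdots s_{i_l}\cdot\lambda)(h_{i_k})+1 .
$$
By Verma's identities, $F_w(\lambda)$ does not depend on the reduced word [EV, §2.7]. The rational $\operatorname{End}(U)$-valued function $A_w$ is determined by
$$
F_w(\lambda+\mu)\operatorname{Sing}_\lambda(u)=F_w(\lambda)\mathbf 1_\lambda\otimes A_w(\lambda)u+\cdots\qquad(u\in U[\mu])\tag{1}
$$
for dominant integral $\lambda$ far from the walls. The omitted terms have lower weight in the first factor.

Finally, define $\bar s_i\in\operatorname{End}(U)$ by $\bar s_if_i^kv=f_i^{n-k}v$ whenever $e_iv=0$, $h_iv=nv$ and $0\le k\le n$.

### 1.2. The theorem

**Theorem.** *For every $\mathfrak g$ and $U$ there is a polynomial map $N:\mathfrak h^*\to\operatorname{End}(U)$ with the following properties.*

**(R1)** *$N=\bigoplus_\mu N_\mu$ preserves the weight spaces.*

**(R2)** *For every $\mu$,*
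$$\det N_\mu\doteq\delta_\mu:=\prod_{\alpha\in\Delta^+}\ \prod_{k\ge1}\chi_{\alpha,k}^{\ \min(\dim U[\mu],\ \dim U[\mu+k\alpha])}.$$

**(R3)** *For each $w\in W$, the operator $a_w=N(w\cdot\lambda)^{-1}A_w(\lambda)N(\lambda)$ is independent of $\lambda$.*

**(R4)** *$\operatorname{Sing}_\lambda(N(\lambda)u)$ is polynomial in $\lambda$ for every $u\in U$.*

*Moreover, $a_{s_i}=\bar s_i$ and $N(-\rho)=\mathrm{Id}$.*

An operator satisfying (R1)–(R4) is called *regularizing*.

**A correction.** Formula (5.1) of the arXiv version of [STV] has the exponent $\dim U[\mu+k\alpha]$, and its product starts at $k=0$. Read literally, it makes their theorem false. Their exponent agrees with ours for dominant $\mu$, and (R3) then forces ours for every other weight. The operator they construct also satisfies (R2) as stated here. Section 6 proves these assertions.

### 1.3. Previous work and what is new

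The case of irreducible $\mathfrak{sl}_3$-modules is the main theorem of Styrkas, Tarasov and Varchenko [STV, Theorem 10]. They also treat $\mathfrak{sl}_2$ and conjecture the general case. Their proof uses $(\mathfrak{gl}_2,\mathfrak{gl}_3)$ duality, rational $R$-matrices, reducibility of Yangian modules, iterated residues of weight functions, and a five-case analysis of minors. I know of no other proof in the literature, and of no published proof of the conjecture.

Several related results are known.

- Ginzburg and Riche [GR] study graded versions of the modules $L_\mu$ defined below. They construct a pole-free Weyl group action on them. Using the geometric Satake equivalence, they identify these modules with equivariant cohomology groups, which are free.
- Descent from $\mathfrak h^*$ to its quotient by a reflection group is well understood; see [GG, Lemma 2.2.5] and the references there. Together with [GR], this offers a much less elementary route to invariant bases.
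- For $\mu=0$, the natural antecedents are Kostant's freeness theorem [K], the determinants of Parthasarathy, Ranga Rao and Varadarajan [PRV], and the generalized Harish-Chandra isomorphism [KNV].

What is new here is a direct proof, which works for all $\mathfrak g$, together with the corrected determinant. It uses no result of [STV], no realization of $U$ and no geometry. In rank two, and so for $\mathfrak{sl}_3$, it needs only §1.1, $\mathfrak{sl}_2$ theory, and two textbook facts [H, §§1.12, 3.5, 3.6]:

- The pointwise stabilizer $\Gamma\subset W$ of a subset of $\mathfrak h^*$ is generated by reflections. (For complex vectors, take real and imaginary parts.)
- For such $\Gamma$, the ring $R^\Gamma$ is a polynomial ring in $\dim\mathfrak h$ variables, and $R$ is free of finite rank over it. (The dot action is linear in $\lambda+\rho$.)

The Quillen–Suslin theorem is used only for the extension to arbitrary rank in Section 5.

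## 2. The Weyl group acts on polynomial singular vectors

Let $L_\mu$ be the $R$-module of polynomial maps $X:\mathfrak h^*\to E_\mu$ such that $X(\lambda)$ is singular in $M_\lambda\otimes U$ for every $\lambda$. By §1.1,
$$
X(\lambda)=\operatorname{Sing}_\lambda\langle X(\lambda)\rangle\qquad\text{if }z(\lambda)\ne0,\tag{2}
$$
so $X$ is determined by its leading term. Note also that if $X$ is polynomial and $pX\in L_\mu$ for some nonzero $p\in R$, then $X\in L_\mu$.

**Proposition 1.** *There is an action of $W$ on $\bigoplus_\mu L_\mu$ such that, for $X\in L_\mu$:*

*(a) $wX\in L_{w\mu}$, and $w(pX)=(wp)(wX)$ for $p\in R$;*

*(b) $\langle(wX)(w\cdot\lambda)\rangle=A_w(\lambda)\langle X(\lambda)\rangle$ as rational functions of $\lambda$;*

*(c) if $w\mu=\mu$ and $w\cdot\lambda=\lambda$, then $(wX)(\lambda)=X(\lambda)$.*

We use complex powers of $f_i$, an idea of [MFF] that also appears in [STV, Appendix A]. Here it reduces to the binomial theorem.

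*Proof.* Fix $i$ and write $s=s_i$, $f=f_i$, $t=\lambda(h_i)$, $m=\mu(h_i)$. Define two operators on $E$:
$$
r(x\otimes u)=xf\otimes u,\qquad D(x\otimes u)=[f,x]\otimes u+x\otimes fu .
$$
They commute, $r$ is injective, $D$ is locally nilpotent, and $f$ acts on $M_\lambda\otimes U$ as $r+D$. For $t\in\mathbb Z_{\ge0}$, the map $r^{t+1}$ is the standard embedding of $\mathfrak g$-modules $M_{s\cdot\lambda}\otimes U\to M_\lambda\otimes U$.

For $X\in L_\mu$ define
$$
(T_iX)(s\cdot\lambda)=r^m(1+r^{-1}D)^{t+m+1}X(\lambda)
=\sum_{j\ge0}\binom{t+m+1}{j}r^{m-j}D^jX(\lambda).\tag{3}
$$
The sum is finite, so $T_iX$ is a *polynomial* map with values in the localization $E[r^{-1}]$.

We claim that $T_iX\in L_{s\mu}$. Suppose that $t$ and $t+m$ are nonnegative integers. Then (3) says
$$
r^{t+1}(T_iX)(s\cdot\lambda)=f^{t+m+1}X(\lambda).\tag{4}
$$
The right side is singular of weight $s\cdot\lambda+s\mu$. On the quotient module $E/r^{t+1}E$, the operator $f=r+D$ is locally nilpotent. The image of $X(\lambda)$ in this quotient is killed by $e_i$ and has $h_i$-weight $t+m$, so it is killed by $f^{t+m+1}$. Thus the right side of (4) lies in $r^{t+1}E$.

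It follows that $(T_iX)(s\cdot\lambda)$ lies in $E_{s\mu}$ and is singular in $M_{s\cdot\lambda}\otimes U$. These are polynomial conditions on $\lambda$, and we have verified them on a Zariski dense set. This proves the claim.

Replacing $(\lambda,\mu)$ by $(s\cdot\lambda,s\mu)$ changes the signs of both $m$ and $t+m+1$. Hence (3) gives $T_i^2=1$.

Now let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and let $\lambda$ be dominant integral and far from the walls. Iterating (4) gives
$$
(T_{i_1}\cdots T_{i_l}X)(w\cdot\lambda)\;F_w(\lambda)=F_w(\lambda+\mu)X(\lambda),\tag{5}
$$
where $F_w(\lambda)$ acts by right multiplication on the first factor of $E$. This multiplication is injective, and such $\lambda$ are Zariski dense. So $T_{i_1}\cdots T_{i_l}$ depends only on $w$. The $T_i$ therefore satisfy the Coxeter relations and define an action of $W$. It satisfies (a) by (3). Comparing (5) with (1) and (2) gives (b).

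It remains to prove (c). If $m=0$, then (3) shows that $s_iX-X$ vanishes on the hyperplane $t=-1$. Thus $s_iX-X\in\chi_{\alpha_i,0}L_\mu$. Every reflection is conjugate to a simple one, so (a) gives
$$s_\alpha X-X\in\chi_{\alpha,0}L_\mu\qquad\text{whenever }s_\alpha\mu=\mu,\ X\in L_\mu .$$
This proves (c) for reflections, and reflections generate the common stabilizer of $\mu$ and $\lambda+\rho$. ∎

We also need the known rank-one formula [TV], [EV]. We derive it in the present normalization. Put
$$b_k(t)=(-1)^k\binom tk,\qquad\text{so that}\quad b_k(-1)=1 .$$

**Lemma 2.** *If $e_iv=0$, $h_iv=nv$, $0\le k\le n$ and $t=\lambda(h_i)$, then*
$$
A_{s_i}(\lambda)f_i^kv=\frac{b_{n-k}(-t-2)}{b_k(t)}\,f_i^{n-k}v .\tag{6}
$$
*In particular, $A_{s_i}(-\rho)=\bar s_i$.*

*Proof.* The projection of $M_\lambda$ onto $\mathbb C[f_i]\mathbf 1_\lambda$ along the other weight spaces commutes with $e_i$ and $f_i$. Applying it to (1) reduces us to $\mathfrak g=\mathfrak{sl}_2$, with $U$ generated by $v$ and $t$ a large integer. Write
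$$\operatorname{Sing}_t(f^kv)=\sum_{a=0}^kc_a\,f^a\mathbf 1_t\otimes f^{k-a}v,\qquad c_0=1 .$$
Applying $e$ gives $a(t-a+1)c_a=-(k-a+1)(n-k+a)c_{a-1}$. Hence $c_k=\binom nk/b_k(t)$.

Write $A_s(t)f^kv=c\,f^{n-k}v$. By (4) and Proposition 1(b),
$$f^{t+n-2k+1}\operatorname{Sing}_t(f^kv)=c\,r^{t+1}\operatorname{Sing}_{-t-2}(f^{n-k}v).$$
Comparing the coefficients of $f^{t+1+n-k}\mathbf 1_t\otimes v$ gives $\binom nk/b_k(t)=c\binom n{n-k}/b_{n-k}(-t-2)$, which is (6). ∎

## 3. Invariant bases

Let $W_\mu=\{w\in W:w\mu=\mu\}$, and put
$$S_\mu=R^{W_\mu},\qquad I_\mu=L_\mu^{W_\mu}.$$

**Lemma 3.** *$I_\mu$ is a free $S_\mu$-module of finite rank.*

We prove this now in rank two, by Seshadri's column reduction [Se]. Arbitrary rank is treated in Section 5.

*Proof in rank two.* Here $S:=S_\mu=\mathbb C[x,y]$, and $I:=I_\mu$ is a submodule of $E_\mu\otimes R\cong S^n$. The quotient $S^n/I$ is torsion-free. Indeed, if $0\ne p\in S$ and $pX\in I$, then $X\in L_\mu$ and $p(wX-X)=0$ for all $w\in W_\mu$.

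After localizing to the principal ideal domain $S'=\mathbb C(y)[x]$, the module $I$ therefore becomes a free direct summand of $(S')^n$. Choose a basis of this summand consisting of elements of $I$, and let $G$ be the matrix with these columns. The maximal minors of $G$ generate the unit ideal of $S'$. So their greatest common divisor in $S$ is a nonzero polynomial $g(y)$.

Suppose that $g(c)=0$. Then the columns of $G(x,c)$ are linearly dependent over $\mathbb C[x]$. By the Euclidean algorithm, invertible column operations over $\mathbb C[x]$ make one of them zero. Apply the same operations to $G$, and divide that column by $y-c$. The new columns still lie in $I$, because $S^n/I$ is torsion-free, and $g$ has been replaced by $g/(y-c)$. After finitely many steps the maximal minors are coprime.

Every element of $I$ is $Gq$ for a unique vector $q$ of rational functions. By Cramer's rule, the denominators of $q$ divide every maximal minor of $G$. Hence $q$ is polynomial, and the columns of $G$ form a basis of $I$. ∎

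**Lemma 4.** *Let $X_1,\dots,X_d$ be an $S_\mu$-basis of $I_\mu$. For every $\lambda_0\in\Omega$, the vectors $\langle X_j(\lambda_0)\rangle$ form a basis of $U[\mu]$.*

*Proof.* Let $u\in U[\mu]$, and define $Y\in L_\mu$ by $Y(\lambda)=z(\lambda)\operatorname{Sing}_\lambda(u)$. Choose $p\in R$ equal to $1/z(\lambda_0)$ at $\lambda_0$ and to $0$ at the other points of the finite set $W_\mu\cdot\lambda_0$. Consider
$$Z=\sum_{w\in W_\mu}(wp)(wY)\in I_\mu .$$
All the $wY$ are polynomial, so only those $w$ with $w\cdot\lambda_0=\lambda_0$ contribute to $Z(\lambda_0)$. By Proposition 1(c), each of them contributes $\operatorname{Sing}_{\lambda_0}(u)$. Thus $\langle Z(\lambda_0)\rangle$ is a positive multiple of $u$. Hence the $\langle X_j(\lambda_0)\rangle$ span $U[\mu]$.

Suppose that $d>\dim U[\mu]$. Then the leading terms of the $X_j$ are dependent over $R$. By (2) there is a relation $\sum c_jX_j=0$ over $R$, say with $c_1\ne0$. Multiply it by $\prod_{w\in W_\mu,\,w\ne1}wc_1$, which makes the first coefficient invariant, and average over $W_\mu$. The result is a nontrivial relation over $S_\mu$, a contradiction. ∎

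## 4. Proof of the theorem

**Construction.** For each dominant $\mu$, choose an $S_\mu$-basis of $I_\mu$ and let $P_\mu$ be its span over $\mathbb C$. Put $P_{w\mu}=wP_\mu$. This is well defined because $W_\mu$ fixes $P_\mu$. By Proposition 1(a), $P_{w\mu}$ is spanned by an $S_{w\mu}$-basis of $I_{w\mu}$.

The sum $P=\bigoplus_\mu P_\mu$ over all weights is a finite-dimensional $W$-module. Define
$$\pi(\lambda):P\to U,\qquad X\mapsto\langle X(\lambda)\rangle .$$
This map is polynomial in $\lambda$ and sends $P_\mu$ to $U[\mu]$. By Lemma 4 it is invertible for $\lambda\in\Omega$, in particular for $\lambda=-\rho$. Set
$$N(\lambda)=\pi(\lambda)\,\pi(-\rho)^{-1}.$$

**Properties (R1), (R3), (R4).** Property (R1) and the equality $N(-\rho)=\mathrm{Id}$ are clear. For $X=\pi(-\rho)^{-1}u$, equation (2) gives $\operatorname{Sing}_\lambda(N(\lambda)u)=X(\lambda)$, which proves (R4).

Proposition 1(b) says that $A_w(\lambda)\pi(\lambda)=\pi(w\cdot\lambda)\,w$. Hence
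$$
A_w(\lambda)N(\lambda)=N(w\cdot\lambda)\,a_w,\qquad a_w=\pi(-\rho)\,w\,\pi(-\rho)^{-1}.
$$
This is (R3). Taking $w=s_i$ and $\lambda=-\rho$ gives $a_{s_i}=\bar s_i$ by Lemma 2.

**Property (R2).** This follows from the next lemma, whose argument is a variant of that of [STV, Lemma 6].

**Lemma 5.** *If a polynomial $N$ satisfies (R1) and (R3) and is invertible at every point of $\Omega$, then it satisfies (R2).*

*Proof.* Write $\delta_\mu=\prod_{\alpha\in\Delta^+}\delta_{\mu,\alpha}$, grouping the factors by root. Fix $s=s_i$, and decompose $U$ into strings $v,f_iv,\dots,f_i^nv$ of weight vectors. We use (6) to compute the determinant of $A_s(\lambda):U[\mu]\to U[s\mu]$ in these bases.

A string with $f_i^kv\in U[\mu]$ contributes the denominator $b_k(t)\doteq\chi_{\alpha_i,1}\cdots\chi_{\alpha_i,k}$. So $\chi_{\alpha_i,j}$ occurs once for each string through both $\mu$ and $\mu+j\alpha_i$. The strings on the line $\mu+\mathbb Z\alpha_i$ have a common midpoint, so their sets of weights are nested. The number of strings through both points is therefore $\min(\dim U[\mu],\dim U[\mu+j\alpha_i])$.

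Up to constants, the denominators thus multiply to $\delta_{\mu,\alpha_i}(\lambda)$. Likewise, the numerators multiply to $\delta_{s\mu,\alpha_i}(s\cdot\lambda)$. The reflection $s$ permutes the positive roots $\alpha\neq\alpha_i$, and for these $\delta_{s\mu,s\alpha}(s\cdot\lambda)=\delta_{\mu,\alpha}(\lambda)$. Hence
$$\det A_s(\lambda)|_{U[\mu]}\doteq\frac{\delta_{s\mu}(s\cdot\lambda)}{\delta_\mu(\lambda)} .$$

Put $q_\mu=\det N_\mu/\delta_\mu$. Taking determinants in (R3), we obtain
$$q_{w\mu}(w\cdot\lambda)\doteq q_\mu(\lambda),\tag{7}$$
first for simple reflections and then for all $w$. Each of the rational functions $q_\mu$ is regular and nonzero at every point of $\Omega$. Since every dot orbit meets $\Omega$, equation (7) shows that $q_\mu$ is regular and nonzero everywhere. So it is a nonzero constant. ∎

This completes the proof in rank two, and in particular the proof of the main theorem of [STV].

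## 5. Arbitrary rank

The rank was used only in Lemma 3. For the general case we use the Quillen–Suslin theorem [Q], [Su]: *every finitely generated projective module over a polynomial ring over a field is free.*

*Proof of Lemma 3 in any rank.* By §1.1, taking leading terms gives an isomorphism
$$L_\nu[z^{-1}]\cong U[\nu]\otimes R[z^{-1}]$$
for every weight $\nu$ of $U$. Take $\nu=w^{-1}\mu$ and apply $w$. This shows that $L_\mu$ becomes free after inverting $wz$. The polynomials $wz$, $w\in W$, have no common zero, because every dot orbit meets $\Omega$. So the finitely generated $R$-module $L_\mu$ is locally free, hence projective.

Since $R$ is free of finite rank over $S_\mu$, the module $L_\mu$ is also finitely generated and projective over $S_\mu$. Averaging over $W_\mu$ exhibits $I_\mu$ as a direct summand of it. As $S_\mu$ is a polynomial ring, $I_\mu$ is free. ∎

The theorem, and with it the existence conjecture of [STV], is now proved for all $\mathfrak g$ and $U$.

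## 6. The printed determinant

This section justifies the correction in §1.2 and is not used in the proof. The arXiv version of [STV] requires
$$\det N_\mu\doteq\prod_{\alpha\in\Delta^+}\prod_{k\ge0}\chi_{\alpha,k}^{\dim U[\mu+k\alpha]}.$$

**The product must start at $k=1$.** Otherwise, for the trivial module, $N\doteq\prod_\alpha\chi_{\alpha,0}$ and $a_{s_i}=-1\ne\bar s_i$. The $\mathfrak{sl}_3$ example in [STV, §5] does start at $k=1$.

**The exponent must be changed for non-dominant weights.** Let $U$ be the adjoint representation of $\mathfrak{sl}_3$, and let $t=\lambda(h_1)$. The spaces $U[\pm\alpha_1]$ are one-dimensional. Formula (6) with $n=2$, $k=0$, together with (R3), gives
$$N_{-\alpha_1}(s_1\cdot\lambda)\doteq(t+2)(t+3)\,N_{\alpha_1}(\lambda).$$
Since $\dim U[0]=2$, the printed exponent makes the left side divisible by $\chi_{\alpha_1,1}(s_1\cdot\lambda)^2=(t+2)^2$. But $t+2$ does not divide the printed expression for $N_{\alpha_1}$. So no operator satisfies both (R3) and the printed formula, whether the product starts at $0$ or at $1$.

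**The correction is forced.** For dominant $\mu$, every $\alpha$-string through $\mu+k\alpha$ passes through $\mu$. The minimum in (R2) is then the printed exponent $\dim U[\mu+k\alpha]$. Equation (7) uses only (R1) and (R3), and it shows that (R2) for dominant weights implies (R2) for all weights.

Finally, [STV, §7] obtains the determinant by checking (R1), (R3) and invertibility away from hyperplanes $\chi_{\alpha,k}=0$ with $k\ge1$. These checks give the hypotheses of Lemma 5, so the operator constructed there has the determinant (R2).
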